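\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}

\title[The sharp threshold for nonlinear Ising dynamics]{The sharp high-temperature threshold for nonlinear Ising dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
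Caputo and Sinclair proved that the nonlinear Glauber and block dynamics for the Ising model on $n$ sites converge in $O(n\log n)$ and $O(\log n)$ steps, provided the total interaction at each site is below a small absolute constant. We show that the optimal constant is~$1$. Both bounds hold for every initial distribution when the total interaction is at most $\delta<1$, and both fail for every $\delta>1$.

We also prove that one step of the Glauber version contracts relative entropy at rate $\Omega(1/n)$ whenever the total interaction is bounded and the model is spectrally independent in all external fields. The block version then contracts at a constant rate if the marginals are bounded away from $0$ and~$1$. Finally, both dynamics converge exponentially fast at every temperature, at a rate that depends on $n$ but not on the initial distribution.
\end{abstract}

\maketitle

\section{Introduction}

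In \emph{mass action kinetics}, a population evolves through random collisions between pairs of its members. The distribution of the population then follows a quadratic recursion, in place of the linear recursion of a Markov chain. Examples include the Boltzmann equation and genetic recombination. Caputo and Sinclair~\cite{CS} introduced two such dynamics whose equilibria are the Ising measures
\[
\mu_h(\si)\propto\exp\Big\{\tfrac12\sum_{x,y\in V}J_{xy}\si_x\si_y+\sum_{x\in V}h_x\si_x\Big\},\qquad \si\in\Omega=\{\pm1\}^V,\quad V=[n].
\]
Here $J$ is a fixed symmetric matrix with zero diagonal and $h\in\mathbb R^V$.

In both dynamics, two independent samples from the current distribution exchange some of their spins, subject to detailed balance. In the \emph{nonlinear Glauber dynamics} the exchange is attempted at one random site. In the \emph{nonlinear block dynamics} any set of sites may be exchanged. We write $S_t(p)$ and $T_t(p)$ for the respective distributions after $t$ steps from~$p$. The single-site marginals are conserved, and both dynamics converge to the Ising measure with the same marginals as~$p$, which we call~$\mu_p$.

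The main results of~\cite{CS}, Theorems 1.2 and 1.3 there, give convergence times $O(n\log n)$ and $O(\log n)$ when
\[
K:=\max_x\sum_y|J_{xy}|
\]
is at most a small absolute constant~$\delta_0$. These orders are optimal already for $J=0$~\cite{RRS}. The first three open questions in~\cite[Section 5]{CS} are the following. Is convergence exponential for arbitrary~$J$? Can $\delta_0$ be raised to its optimal value, or replaced by a spectral condition? At what rate does relative entropy contract?

Our main result allows any $\delta_0<1$.

\begin{theorem}\label{th:main}
For every $\delta<1$ there are $c,C>0$, depending only on $\delta$, such that if $K\le\delta$ then, for every initial distribution $p$ and all $t\in\mathbb N$,
\[
\|S_t(p)-\mu_p\|_{\TV}\le C\sqrt n\,e^{-ct/n},\qquad
\|T_t(p)-\mu_p\|_{\TV}\le C\sqrt n\,e^{-ct}.
\]
Thus variation distance $\e$ is reached in $O(n\log(n/\e))$ and $O(\log(n/\e))$ steps, respectively.
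\end{theorem}

The Curie--Weiss model shows that the constant $1$ cannot be increased for either dynamics.

\begin{theorem}\label{th:slow}
Let $\beta>1$ and $J_{xy}=\beta/n$ for $x\ne y$, so that $K<\beta$. There is $c=c(\beta)>0$ such that, for $n$ large and each $1\le t\le e^{cn}$, some $p$ with uniform marginals satisfies
\[
\min\big\{\|S_t(p)-\mu_p\|_{\TV},\ \|T_t(p)-\mu_p\|_{\TV}\big\}\ge \frac{c}{nt}.
\]
In particular, no bound of the form $\mathrm{poly}(n)\,e^{-t/\mathrm{poly}(n)}$ holds.
\end{theorem}

Theorem~\ref{th:main} rests on entropy estimates that apply well beyond $K<1$. Let $\eta=\eta(J)\ge1$ be the least constant such that
\begin{equation}\label{eq:SI}
\Var_{\mu_h}\Big(\sum_xu_x\si_x\Big)\le\eta\sum_xu_x^2\,\Var_{\mu_h}(\si_x)\qquad\text{for all }u,h\in\mathbb R^V.
\end{equation}
This is \emph{spectral independence}~\cite{ALO}, uniformly in the external fields. As recalled in Section~\ref{sec:ising}, $\eta$ is bounded independently of $n$ in each of three regimes: $K<1$, the spectrum of $J$ has width less than~$1$, or the model is in the tree uniqueness region. Write $\cD(p)=\KL(p\|\mu_p)$ for the relative entropy to equilibrium, and $w(p)=\min_{x,\pm}p(\si_x=\pm1)$.

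\begin{theorem}\label{th:ent}
There are $c,C>0$, depending only on upper bounds for $K$ and $\eta$, such that for every $p$:
\begin{enumerate}
\item[(a)] $\cD(S_1(p))\le(1-c/n)\,\cD(p)$;
\item[(b)] $\cD(T_1(p))\le\big(1-c/\log(1/w(p))\big)\,\cD(p)$ if $w(p)>0$;
\item[(c)] $\cD(T_t(p))\le Cn\,e^{-c\sqrt t}$ for all $t\in\mathbb N$.
\end{enumerate}
Moreover, there is $A$ depending only on $K$ such that, for every $J$ and every $p$,
\begin{enumerate}
\item[(d)] $\max\{\cD(S_1(p)),\cD(T_1(p))\}\le(1-e^{-An})\,\cD(p)$.
\end{enumerate}
\end{theorem}

Part (d) gives exponential convergence at every temperature, and by Theorem~\ref{th:slow} its rate must be exponentially small in general. Some dependence on the marginals is needed in~(b): even for $J=0$, the one-step rate can be of order $1/n$ when $w(p)$ is exponentially small~\cite{CS18}. This is the main obstacle to proving Theorem~\ref{th:main} for the block dynamics.

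Our last result has no dependence on~$K$. It covers, for example, the Sherrington--Kirkpatrick model at inverse temperature below $1/4$, where $K$ is of order~$\sqrt n$.

\begin{theorem}\label{th:spec}
If $\lambda_{\max}(J)-\lambda_{\min}(J)\le\delta<1$ and $w(p)\ge w>0$, then $\cD(S_1(p))\le(1-c/n)\cD(p)$, with $c>0$ depending only on $\delta$ and~$w$.
\end{theorem}

\subsection{Techniques}
The analysis in~\cite{CS} dominates the flow of information by a subcritical branching process. As noted there, it cannot reach the optimal constant. One difficulty is that the set of exchanged sites is itself an Ising model with interaction $2J$, which can be at low temperature as soon as $K>1/2$. Our estimates on collisions require only that $K$ be bounded. High temperature enters mainly through a static inequality for one copy of the Ising model.

We compare $p$ with an auxiliary Ising measure $\mu_g$, whose fields are read off from $p$ and change from step to step. We measure the \emph{defect} of $p$, that is, its failure to satisfy the equilibrium equations of $\mu_g$ given a random subset of the spins. Spectral independence shows that the defect controls $\cD(p)$, up to a term coming from rare spins that are unexpectedly likely. A supermartingale argument shows that a block collision dissipates entropy proportional to the defect. A fractional moment estimate then handles the rare spins.

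Several ingredients have known antecedents. The splitting of the entropy loss into a collision step and a marginalization step is from~\cite[Lemma 2.9]{CS}, and the random set $U$ in Section~\ref{sec:defect} is a variant of the random stars of that paper. Lemma~\ref{lem:EI} and Step~1 in Section~\ref{sec:defect} are standard arguments on entropic independence~\cite{AJKPV,CE}. The idea of recovering the distance to a family of equilibria from the fluctuations of a score function appears in work of Johnson and Barron on the central limit theorem~\cite{JB}. Lemma~\ref{lem:mart} is in the spirit of Chatterjee's concentration bounds at arbitrary temperature~\cite{Cha}. Lemma~\ref{lem:frac} verifies a moment criterion of Kahane--Peyri\`ere type~\cite{KP}.

\subsection{Related work}
The case $J=0$ is studied in~\cite{RRS,CS18,CP,CLL}. The closest result with interactions is due to Caputo and Morellini~\cite{CM}. Using Kac's program and stochastic localization, they prove that the continuous-time nonlinear Glauber dynamics contracts entropy at rate $(1-2\lambda)^2e^{-16K}/(4n)$ when the spectrum of $J$ has width $\lambda<1/2$. They also treat exchanges between different sites, which we do not consider. By convexity, our one-step bounds imply their continuous-time analogues. So for same-site exchanges, Theorem~\ref{th:ent}(a) extends their range to the optimal $\lambda<1$, and Theorem~\ref{th:spec} removes the dependence on $K$ when the marginals are bounded away from $0$ and~$1$.

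Abbaszadeh Minab, Caputo, Chen, Morellini and Sinclair~\cite{ACCMS} study exchange dynamics for the hard-core model. They construct contractive couplings at low density, whose ideas also simplify the proof of~\cite[Theorem 1.2]{CS}. They also prove entropy decay up to the critical density for a mean-field version. For the block dynamics with $J\ne0$, we know of no improvement on~\cite{CS}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} defines the dynamics and bounds entropy by the defect. Section~\ref{sec:block} treats the block dynamics, and Section~\ref{sec:glauber} the Glauber dynamics. Theorem~\ref{th:slow} is proved in Section~\ref{sec:slow}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Ising model}\label{sec:ising}
Let $\ell_x(\si)=\sum_yJ_{xy}\si_y$ and $L=e^{2K}$, so that $L^{-1}\le e^{2\ell_x}\le L$. Write $\si_{-x}$ for the spins off~$x$. Under $\mu_h$, the odds of $\si_x=+$ given $\si_{-x}$ are $e^{2h_x+2\ell_x}$. We write $\kl(a\|m)$ for the relative entropy between Bernoulli laws with means $a$ and~$m$. We often use the \emph{entropy inequality} $\E_pf\le\KL(p\|q)+\log\E_qe^f$.

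The map from $h$ to the mean of $\mu_h$ is a diffeomorphism from $\mathbb R^V$ onto $(-1,1)^V$. This defines $\mu_p$ when $w(p)>0$. Spins that are deterministic under $p$ are pinned in $\mu_p$. Letting fields tend to $\pm\infty$ shows that $\eta$ does not increase on passing to a principal submatrix of $J$, that is, under pinning.

We record four bounds on $\eta$.
\begin{itemize}
\item We always have $\eta\le n$, by the Cauchy--Schwarz inequality.
\item If $K<1$ then $\eta\le(1-K)^{-1}$. Indeed, path coupling shows that the linear Glauber dynamics contracts Hamming distance by the factor $1-(1-K)/n$. By~\cite[Theorem 13.1]{LP},
\[
\Var_{\mu_h}f\le(1-K)^{-1}\sum_x\E_{\mu_h}\Var_{\mu_h}(f\mid\si_{-x}),
\]
and we take $f$ linear.
\item If $\lambda_{\max}(J)-\lambda_{\min}(J)\le\delta<1$, the same Poincar\'e inequality holds with constant $(1-\delta)^{-1}$~\cite{EKZ}. Hence $\eta\le(1-\delta)^{-1}$.
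\item Let $J$ be $\beta$ times the adjacency matrix of a graph of maximum degree $\Delta$, with $(\Delta-1)\tanh|\beta|<1$. The self-avoiding walk tree gives $\eta\le1+\sum_{k\ge1}\Delta(\Delta-1)^{k-1}\tanh^k|\beta|$; see~\cite{CLV}.
\end{itemize}

\subsection{The nonlinear dynamics}
The \emph{class} of a pair $(\si,\si')$ is the set of pairs $(\tau,\tau')$ with $\tau+\tau'=\si+\si'$. The law $\mu_h\otimes\mu_h$ conditioned on a class does not depend on~$h$.

The block kernel $Q$ resamples the pair from this conditional law. The kernel $Q_x$ does the same with the spins off $x$ held fixed. So $Q_x$ acts only if the two spins at $x$ differ, and then gives the plus spin to the first configuration with probability
\begin{equation}\label{eq:swap}
\frac{e^{2\ell_x(\si)}}{e^{2\ell_x(\si)}+e^{2\ell_x(\si')}}.
\end{equation}
For a kernel $P$ on pairs, let $\Phi_P(p)$ be the first marginal of $(p\otimes p)P$. The two dynamics of~\cite{CS} are the iterates of
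\[
T=\Phi_Q,\qquad S=\frac1n\sum_x\Phi_{Q_x}.
\]

\subsection{Conservation laws and entropy}
Since $\log(\mu_p/\mu_g)$ is affine in $\si$, for any field $g$ we have
\begin{equation}\label{eq:pyth}
\KL(p\|\mu_g)=\cD(p)+\KL(\mu_p\|\mu_g)\ge\cD(p)
\end{equation}
whenever $w(p)>0$. Taking $g=0$ gives
\begin{equation}\label{eq:init}
\cD(p)\le n(\log2+\|J\|_{\rm op})\le n(\log 2+K).
\end{equation}

Call a kernel \emph{admissible} if it preserves classes, commutes with interchanging the two configurations, and leaves $\mu_0\otimes\mu_0$ invariant. It then leaves every $\mu_h\otimes\mu_h$ invariant.

\begin{lemma}\label{lem:H}
If $P$ is admissible, then $\Phi_P(p)$ has the same marginals as $p$, and $\cD(\Phi_P(p))\le\cD(p)$. If $P=Q$ or $P=Q_x$, then
\[
\cD(p)-\cD(\Phi_P(p))\ge\tfrac12\KL\big(p\otimes p\,\|\,(p\otimes p)P\big).
\]
\end{lemma}

\begin{proof}
Both marginals of $(p\otimes p)P$ equal $\Phi_P(p)$, and $\si+\si'$ is preserved. This gives the first claim. With $\mu=\mu_p$, superadditivity and data processing give
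\[
2\cD(\Phi_P(p))\le\KL((p\otimes p)P\,\|\,\mu\otimes\mu)\le2\cD(p).
\]
If $P$ is a conditional resampling, the chain rule shows that the gap in the second inequality equals $\KL(p\otimes p\,\|\,(p\otimes p)P)$.
\end{proof}

In proving upper bounds we make three reductions. First, we delete the deterministic spins, which act only as external fields. If $n'$ sites remain, a Glauber step chooses one of them with probability $n'/n$, so by convexity a rate $c/n'$ on those sites gives the rate $c/n$. Second, we assume that $p$ has full support, by considering $(1-\e)p+\e\mu_p$ and letting $\e\to0$. Third, by reversing spins together with the corresponding rows and columns of $J$, we assume that
\[
w_x:=p(\si_x=+)\le\tfrac12\qquad\text{for all }x.
\]
These properties persist along trajectories.

\begin{lemma}\label{lem:EI}
For every field $g$ and every $p$, we have $\sum_x\KL(p_x\|(\mu_g)_x)\le\eta\,\KL(p\|\mu_g)$. The same holds under any pinning.
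\end{lemma}

\begin{proof}
Let $G$ be the Legendre transform of the log-partition function. Its Hessian at the mean $m$ of $\mu_h$ is $\Cov(\mu_h)^{-1}$. By~\eqref{eq:SI} this dominates $\eta^{-1}\mathrm{diag}((1-m_x^2)^{-1})$, which is $\eta^{-1}$ times the corresponding Hessian for $J=0$. The Bregman divergences of the two functions, between the means of $p$ and $\mu_g$, are $\KL(\mu_p\|\mu_g)$ and $\sum_x\KL(p_x\|(\mu_g)_x)$. Now use~\eqref{eq:pyth}.
\end{proof}

\subsection{The defect of a distribution}\label{sec:defect}
Given $p$, define the auxiliary field $g$ by
\begin{equation}\label{eq:g}
v_x=\E_p\big[e^{2\ell_x}\ind_{\si_x=-}\big],\qquad e^{2g_x}=z_x=w_x/v_x.
\end{equation}
For $R\subseteq V\setminus\{x\}$, define the following functions of $\si_R$:
\[
a_x^R=p(\si_x=+\mid\si_R),\qquad
b_x^R=z_x\E_p\big[e^{2\ell_x}\ind_{\si_x=-}\mid\si_R\big],\qquad
m_x^R=\mu_g(\si_x=+\mid\si_R).
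\]
If $p$ is an Ising measure then $a_x^R=b_x^R$. We omit the superscript when $R=V\setminus\{x\}$.

The odds of $m_x^R$ are $z_x\E_{\mu_g}[e^{2\ell_x}\mid\si_R,\si_x=-]$, and $\frac1{2L}\le v_x\le L$. Therefore
\begin{equation}\label{eq:bounds}
\frac{w_x}{L^2}\le\frac{m_x^R}{1-m_x^R}\le2L^2w_x,\qquad m_x^R\ge\frac{w_x}{2L^4},\qquad b_x^R\le2L^2w_x,\qquad z_x\le2Lw_x.
\end{equation}
Let $R_s^x\subseteq V\setminus\{x\}$ omit each site independently with probability~$s$. Set
\[
k_x(R)=\E_p\,\kl(a_x^R\|m_x^R),\qquad H_x(R)=\E_p\frac{(a_x^R-b_x^R)^2}{a_x^R+w_x}.
\]
The \emph{defect} of $p$, and its \emph{excess} at level $M$, are
\[
\cH(p)=\sum_x\int_0^1\E H_x(R_s^x)\,ds,\qquad
\cE_M(p)=\sum_x\E_p\Big[a_x\log_+\frac{a_x}{Mw_x}\Big].
\]

\begin{proposition}\label{prop:static}
There is $C$ depending only on $K$ such that, for all $M\ge2$,
\[
\cD(p)\le e^{C\eta}\big(\cH(p)\log M+\cE_M(p)\big).
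\]
\end{proposition}

\begin{proof}
Constants depend only on $K$. Let $k(s)=\sum_x\E k_x(R_s^x)$.

\emph{Step 1: it suffices to consider small $s$.}
Let $R\subseteq V$ omit each site independently with probability $s$, and set
\[
F(s)=\E\big[\KL(p\|\mu_g)-\KL(p_R\|(\mu_g)_R)\big].
\]
Adding a site $x$ to $R$ increases $\KL(p_R\|(\mu_g)_R)$ by $k_x(R)$, so $F'(s)=k(s)$. Lemma~\ref{lem:EI}, applied given $\si_R$, yields
\[
sF'(s)=\E\sum_{x\notin R}k_x(R)\le\eta F(s).
\]
Hence $s^{-\eta}F(s)$ is nonincreasing. Since $F(0)=0$ and $F(1)=\KL(p\|\mu_g)\ge\cD(p)$,
\begin{equation}\label{eq:step1}
\cD(p)\le\theta^{-\eta}\int_0^\theta k(s)\,ds\qquad\text{for all }\theta\in(0,1].
\end{equation}

\emph{Step 2: a pointwise bound.}
Fix $x,R,\si_R$ and drop the indices. Let $\phi$ and $\phi_g$ be the expectations of $e^{2\ell_x}$ given $\si_R$ and $\si_x=-$, under $p$ and $\mu_g$ respectively. We claim that
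\begin{equation}\label{eq:point}
\kl(a\|m)\le C\log M\,\frac{(a-b)^2}{a+w}+a\log_+\frac a{Mw}+C(1-a)(\phi-\phi_g)^2.
\end{equation}
Since $b=z(1-a)\phi$ and $m=z(1-m)\phi_g$, we have
\begin{equation}\label{eq:am}
a-m=(1-m)\big[(a-b)+z(1-a)(\phi-\phi_g)\big].
\end{equation}
If $a\le4L^2w$, the claim follows from \eqref{eq:am}, \eqref{eq:bounds} and the bound $\kl(a\|m)\le\frac{(a-m)^2}{m(1-m)}$. If $a>4L^2w$, then $b,m\le a/2$ and $w\le a/4$. In this case $(a-b)^2/(a+w)\ge a/5$, and
\[
\kl(a\|m)\le a\log\frac am\le a\log(2L^4M)+a\log_+\frac a{Mw}.
\]
This proves~\eqref{eq:point}.

\emph{Step 3: the last term can be absorbed.}
Let $U\subseteq V\setminus\{x\}$ contain each $y$ independently with probability $u_y=1-e^{-4|J_{xy}|}\le4|J_{xy}|$. Then
\[
e^{2\ell_x(\si)}=e^{2\sum_y|J_{xy}|}\;\mathbb P_U\big(J_{xy}\si_y>0\text{ for all }y\in U\big).
\]
So $|\phi-\phi_g|$ is at most $L$ times the $U$-average of the variation distance between the two conditional laws of $\si_{U\setminus R}$. We apply Jensen's and Pinsker's inequalities, and note that $1-a$ is the conditional probability of $\si_x=-$ under $p$. The chain rule then gives
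\[
\E_p\big[(1-a)(\phi-\phi_g)^2\big]\le L^2\,\E_U\sum_{y\in U\setminus R}k_y\big(R\cup\{x\}\cup U_{<y}\big),
\]
where $U_{<y}=\{y'\in U:y'<y\}$.

Now take $R=R_s^x$ with $s\le1/2$, and fix $U$ and $y\in U$. The event $y\notin R$ has probability~$s$. Given this event, $R\cup\{x\}\cup U_{<y}$ has the law of $R_s^y$ conditioned to contain $\{x\}\cup U_{<y}$. The latter event has probability at least $2^{-|U|}$. Moreover,
\[
\E_U\big[\ind_{y\in U}2^{|U|}\big]\le2u_y\prod_{y'}(1+u_{y'})\le8e^{4K}|J_{xy}|.
\]
Hence the average of the last term of~\eqref{eq:point} is at most $Cs\sum_y|J_{xy}|\,\E k_y(R_s^y)$.

The function $a\mapsto a\log_+(a/(Mw))$ is convex, and $a_x^R$ is a conditional expectation of~$a_x$. So averaging~\eqref{eq:point} and summing over $x$ gives
\[
k(s)\le C\log M\sum_x\E H_x(R_s^x)+\cE_M(p)+C's\,k(s),\qquad s\le\tfrac12.
\]
For $s\le\theta:=\min\{1/2,1/(2C')\}$, the last term is at most $k(s)/2$. The proposition now follows from~\eqref{eq:step1}.
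\end{proof}

\section{The nonlinear block dynamics}\label{sec:block}

In this section we prove Theorem~\ref{th:ent}(b,c) and the following result. By Pinsker's inequality and the bound $\eta\le(1-K)^{-1}$, it implies the block part of Theorem~\ref{th:main}.

\begin{theorem}\label{th:block}
If $K\le1$, then $\cD(T_t(p))\le Cne^{-ct}$ for all $p$ and $t$, with $c,C>0$ depending only on an upper bound for~$\eta$.
\end{theorem}

\subsection{Main ideas of the proof}
We first show that one step dissipates entropy of order at least $\cH(p)$. By Proposition~\ref{prop:static}, only the excess then remains to be controlled.

The excess comes from sites where $a_x$ is much larger than $w_x$. Such a plus spin passes to the first output of a collision with probability about $1/2$, which tends to halve $a_x$. On the other hand, its presence affects how the other sites are exchanged. This reveals information about it, which can increase~$a_x$. For $K\le1$ we show that the first effect wins, in the sense that a moment of $a_x/w_x$ contracts up to an error of order $\cD(p)$.

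\subsection{Entropy production}
Define
\[
X_x(\si,\si')=\frac1L\Big(e^{2\ell_x(\si')}\ind_{\si_x=+,\,\si'_x=-}-e^{2\ell_x(\si)}\ind_{\si_x=-,\,\si'_x=+}\Big)\in[-1,1].
\]

\begin{lemma}\label{lem:mart}
Fix an ordering of $V$ and a class. Let $\nu$ be $\mu_0\otimes\mu_0$ conditioned on this class, and let $I$ be the set of sites where the two configurations differ. For $x\in I$, let $\psi_x\in[-\frac12,\frac12]$ be a function of the spins preceding~$x$. Then
\[
\E_\nu\exp\sum_{x\in I}\big(\psi_xX_x-(1+4K)\psi_x^2\big)\le1.
\]
\end{lemma}

\begin{proof}
Relabel so that $I=\{1,\dots,N\}$ in order. Put
\[
u_x=8\sum_{y<x}|J_{xy}||\psi_y|,\qquad W_k=\prod_{x\le k}(1+\psi_xX_x)e^{-|\psi_x|u_x}.
\]
We have $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, and $\sum_x|\psi_x|u_x\le4K\sum_x\psi_x^2$. So it suffices to prove that $\E_\nu W_k\le\E_\nu W_{k-1}$ for each $k$.

Condition on the pair off~$k$, and write $\E_k$ for the conditional expectation. This fixes $\psi_x$ and $u_x$ for all $x\le k$. The two remaining possibilities $\si_k=\pm$ have probabilities $\nu_\pm$ given by~\eqref{eq:swap}. Let $X^\pm$ and $W^\pm$ be the corresponding values of $X_k$ and $W_{k-1}$. By~\eqref{eq:swap}, $\nu_+X^+=-\nu_-X^-$, so both sides have absolute value at most $\min\nu_\pm$.

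For $x<k$, exchanging the spins at $k$ changes $X_x$ by at most $4|J_{xk}|$. It therefore changes $\log(1+\psi_xX_x)$ by at most $8|J_{xk}||\psi_x|$. Thus $|\log(W^+/W^-)|\le u_k$, and
\[
|\E_k[X_kW_{k-1}]|=|\nu_+X^+|\,|W^+-W^-|\le u_k\,(\min\nu_\pm)(\max W^\pm)\le u_k\,\E_kW_{k-1}.
\]
It follows that $\E_kW_k\le(1+|\psi_k|u_k)e^{-|\psi_k|u_k}\,\E_kW_{k-1}\le\E_kW_{k-1}$.
\end{proof}

\begin{proposition}\label{prop:drop}
There is $c>0$ depending only on $K$ such that $\cD(p)-\cD(Tp)\ge c\,\cH(p)$.
\end{proposition}

\begin{proof}
Fix an ordering, and let $R(x)$ be the set of sites preceding~$x$. Write $a=a_x^{R(x)}(\si)$ and $b=b_x^{R(x)}(\si)$, and choose
\[
\psi_x=\e\,\frac{a-b}{a+w_x},\qquad\e=\frac1{4L^2(1+4K)}.
\]
By~\eqref{eq:bounds}, $|\psi_x|\le1/2$. Let $\Delta=\KL(p\otimes p\,\|\,(p\otimes p)Q)$. This is the average over classes of the relative entropy of the conditioned $p\otimes p$ with respect to~$\nu$. The entropy inequality and Lemma~\ref{lem:mart} give
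\[
\Delta\ge\sum_x\E_{p\otimes p}\big[\psi_xX_x-(1+4K)\psi_x^2\ind_{\si_x\ne\si_x'}\big].
\]
Since $\si'$ is independent of $\si$, the choice~\eqref{eq:g} yields
\[
\E[X_x\mid\si_{R(x)}]=\frac{v_x}L(a-b),\qquad
\mathbb P(\si_x\ne\si'_x\mid\si_{R(x)})\le a+w_x.
\]
As $v_x\ge1/(2L)$, we obtain $\Delta\ge\frac\e{4L^2}\sum_xH_x(R(x))$.

Now order the sites by decreasing values of i.i.d.\ uniform labels in $[0,1]$. Given that $x$ has label $s$, the set $R(x)$ has the law of $R_s^x$. Averaging gives $\Delta\ge\frac\e{4L^2}\cH(p)$, and Lemma~\ref{lem:H} completes the proof.
\end{proof}

Write $p_t=T_t(p)$ and $D_t=\cD(p_t)$. By Propositions~\ref{prop:static} and~\ref{prop:drop}, there is $C_0=C_0(K,\eta)\ge2$ such that, for all $M\ge2$,
\begin{equation}\label{eq:rec}
D_{t+1}\le(1-\alpha)D_t+\alpha C_0\,\cE_M(p_t),\qquad\alpha=\frac1{C_0\log M}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:ent}(b,c)]
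For $M=1/w(p)$ the excess vanishes, which gives~(b). In general,
\[
\cE_M(p_t)\le\sum_xw_x\log_+\frac1{Mw_x}\le\frac nM.
\]
Hence $D_t\le e^{-\alpha t}D_0+C_0n/M$. Taking $M=e^{\sqrt t}$ and using~\eqref{eq:init} gives~(c).
\end{proof}

\subsection{Proof of Theorem~\ref{th:block}}
For $\gamma\in(0,1]$ and $B\ge1$, define
\[
\cN(p)=\sum_xw_x^{-\gamma}\,\E_p\big[a_x^{1+\gamma}\ind_{a_x>Bw_x}\big].
\]

\begin{lemma}\label{lem:rare}
There are absolute constants $\gamma\in(0,1]$, $B\ge2$, $\rho_1\in(0,1)$ and $C_1\ge1$ such that, if $K\le1$, then
\[
\cN(Tp)\le\rho_1\cN(p)+C_1\cD(p).
\]
\end{lemma}

We postpone the proof and first deduce the theorem. Let $N_t=\cN(p_t)$, so that $N_0\le\sum_xw_x^{1-\gamma}\le n$. For $M\ge B$, the bound $\log u\le u^\gamma/\gamma$ gives $\cE_M(p_t)\le\gamma^{-1}M^{-\gamma}N_t$.

Set $\e=\alpha/(2C_1)$. By~\eqref{eq:rec} and Lemma~\ref{lem:rare},
\[
D_{t+1}+\e N_{t+1}\le\Big(1-\frac\alpha2\Big)D_t+\Big(\rho_1+\frac{2C_0C_1}{\gamma M^\gamma}\Big)\e N_t.
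\]
Choose $M$, depending only on $C_0$, so that the last bracket is at most $(1+\rho_1)/2$. Then $D_t+\e N_t$ decays geometrically, and by~\eqref{eq:init} its initial value is $O(n)$. \qed

\subsection{Proof of Lemma~\ref{lem:rare}}
We need two auxiliary estimates. Throughout, $q=Tp$ and $a_x^q(\tau)=q(\tau_x=+\mid\tau_{-x})$.

\begin{lemma}\label{lem:reg}
If $B\ge8L^4$, then $\sum_x\E_q\big[a_x^q\ind_{a_x^q>Bw_x}\big]\le4L^2\cD(p)$.
\end{lemma}

\begin{proof}
Let $(\tau,\tau')$ have law $\Pi=(p\otimes p)Q$, and let $\chi_x=\ind\{a_x^q(\tau)>Bw_x\}$, a function of $\tau_{-x}$. The sum to be bounded is $\Sigma=\sum_x\E[\chi_x\ind_{\tau_x=+}]$. Since $\Pi$ is invariant under $Q_x$, \eqref{eq:swap} gives
\[
\Sigma\le L^2\,\E\sum_x\chi_x\ind_{\tau'_x=+}.
\]

Write $\mu=\mu_p=\mu_h$. Then $w_x=e^{2h_x}\E_\mu[e^{2\ell_x}\ind_{\si_x=-}]\ge e^{2h_x}/(2L)$. So under $\mu$, the spin at $x$ is plus with probability at most $2L^2w_x$, whatever the other spins are. For fixed $\tau$ it follows that
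\[
\log\E_{\si\sim\mu}\exp\sum_x\chi_x\ind_{\si_x=+}\le4L^2\sum_x\chi_xw_x.
\]
Also $\KL(\Pi\|q\otimes\mu)\le\KL(\Pi\|\mu\otimes\mu)\le2\cD(p)$, and $\E\sum_x\chi_xw_x\le\Sigma/B$. The entropy inequality, applied given $\tau$, therefore yields
\[
\Sigma\le L^2\big(2\cD(p)+4L^2\Sigma/B\big)\le 2L^2\cD(p)+\Sigma/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:frac}
There are absolute constants $\gamma\in(0,1]$ and $\rho<1$ with the following property. Let $\xi$ be a symmetric random variable with $|\xi|\le2$, and let $\pi\in[0,1]$. Put
\[
y=\E\cosh\xi,\qquad\lambda=\frac{e^\xi}{2y},\qquad\Lambda=\frac{\cosh\xi}y,\qquad Z=1-\pi+\pi\Lambda.
\]
Then $2\,\E[\lambda^{1+\gamma}Z^{-\gamma}]\le\rho$.
\end{lemma}

\begin{proof}
By convexity in $\pi$, it suffices to treat $\pi=0$ and $\pi=1$. Note that $2\E\lambda=1$. For $\pi=1$ and any fixed $\gamma>0$, the claim follows from $\lambda/\Lambda\le(1+e^{-4})^{-1}$.

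For $\pi=0$, let $f(\gamma)=2\E\lambda^{1+\gamma}$. Then $f(0)=1$, and $f''$ is bounded on $[0,1]$ by an absolute constant. By symmetry,
\[
yf'(0)=\E[\xi\sinh\xi]-y\log(2y).
\]
The ratio $\xi\sinh\xi/(\cosh\xi-1)=\xi\coth(\xi/2)$ increases with $|\xi|$. It is therefore at most $2\coth1<A:=2.63$, and so $\E[\xi\sinh\xi]\le A(y-1)$. Minimizing over $y>0$ shows that $y\log(2y)-Ay\ge-\frac12e^{A-1}>-2.56$.

Hence $yf'(0)<-0.07$. Since $y\le\cosh2$, we get $f'(0)<-0.01$, and any sufficiently small fixed $\gamma$ works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Take $\gamma,\rho$ from Lemma~\ref{lem:frac}, and let $r=1+\gamma$. Fix $x$ and write $w=w_x$. Let $(\si,\si')\sim p\otimes p$ collide under $Q$ to produce $(\tau,\tau')$.

Condition on $\si_{-x}$ and $\si'_{-x}$. The spins $\si_x,\si_x'$ are then independent, and are plus with probabilities $a=a_x(\si)$ and $a'=a_x(\si')$. They differ with probability $\pi=a(1-a')+a'(1-a)$.

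Let $\nu_0$ be the law of the output of a block collision of $(\si_{-x},\si'_{-x})$ in the model with site $x$ deleted. Under $\nu_0$, the variable $\xi=\ell_x(\tau)-\ell_x(\tau')$ is symmetric, and $|\xi|\le2K\le2$. Define $\lambda,\Lambda,Z$ as in Lemma~\ref{lem:frac}.

Site $x$ contributes the factor $\exp\{\tau_x\ell_x(\tau)+\tau'_x\ell_x(\tau')\}$ to the weight of the output. If $\si_x=\si'_x$, this factor is constant on the class, so $(\tau_{-x},\tau'_{-x})$ has law $\nu_0$. If $\si_x\ne\si_x'$, the factor is $e^{\tau_x\xi}$. Then $(\tau_{-x},\tau'_{-x})$ has density $\Lambda$ with respect to $\nu_0$, of which the part with $\tau_x=+$ is~$\lambda$. Overall, $(\tau_{-x},\tau'_{-x})$ has density $Z$, and
\[
\hat a:=\mathbb P\big(\tau_x=+\mid\si_{-x},\si'_{-x},\tau_{-x},\tau'_{-x}\big)=\frac{aa'+\pi\lambda}Z.
\]

Let $\bar a=a\ind_{a>Bw}$ and $\bar a'=a'\ind_{a'>Bw}$. We have $aa'\le\bar a\bar a'+Bw$ and $\pi\le\bar a+\bar a'+2Bw$. Since $\lambda\le4$ and $Z\ge1/4$,
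\[
\hat a\le Y+36Bw,\qquad Y:=\frac{\bar a\bar a'+(\bar a+\bar a')\lambda}Z.
\]
If $\bar a'=0$, the conditional expectation of $Y^r$ is $\bar a^r\,\E_{\nu_0}[\lambda^rZ^{-\gamma}]\le\frac\rho2\bar a^r$. The case $\bar a=0$ is symmetric. If both are positive, then $Y\le20(\bar a+\bar a')$, so $Y^r\le800(\bar a^r+\bar a'^{\,r})$.

We now remove the conditioning. The variables $a,a'$ are i.i.d.\ with mean $w$, so $\mathbb P(\bar a'>0)\le1/B$. Therefore
\[
\E Y^r\le(\rho+1600/B)\,\E\bar a^r.
\]
Fix absolute constants $B\ge8e^8$ and $\e>0$ such that $\rho_1:=(1+\e)(\rho+1600/B)<1$.

By the tower property, $a_x^q\le\E[Y\mid\tau_{-x}]+36Bw$. We use Jensen's inequality and the bound $(u+v)^r\le(1+\e)u^r+C_\e v^r$ to get
\begin{align*}
\E_q\big[(a_x^q)^r\ind_{a_x^q>Bw}\big]
&\le\rho_1\E\bar a^r+C_\e(36Bw)^r\,q(a_x^q>Bw)\\
&\le\rho_1\E\bar a^r+Cw^\gamma\,\E_q\big[a_x^q\ind_{a_x^q>Bw}\big],
\end{align*}
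with $C$ absolute. Divide by $w^\gamma$, sum over $x$, and apply Lemma~\ref{lem:reg}.
\end{proof}

\section{Nonlinear Glauber dynamics}\label{sec:glauber}

We now prove Theorem~\ref{th:ent}(a). Together with~\eqref{eq:init} and Pinsker's inequality, it completes the proof of Theorem~\ref{th:main}. We then prove Theorem~\ref{th:ent}(d) and Theorem~\ref{th:spec}.

\subsection{Comparison with a heat-bath update}
Write $k_x=\E_p\kl(a_x\|m_x)$, with $g$ as in~\eqref{eq:g}.

\begin{lemma}\label{lem:hb}
For every $x$, $\cD(p)-\cD(\Phi_{Q_x}(p))\ge k_x/(2L^4)$.
\end{lemma}

\begin{proof}
Define a kernel $\tilde Q_x$ as follows. If the spins at $x$ differ, exchange them with probability $e^{2\ell_x}/L$, where $\ell_x$ is evaluated in the configuration holding the minus spin. This kernel satisfies detailed balance and is admissible.

The exchange probabilities of $Q_x$ lie in $[\kappa,1-\kappa]$, where $\kappa=1/(1+L^2)$. Hence $Q_x=\kappa\tilde Q_x+(1-\kappa)\hat Q_x$ with $\hat Q_x$ admissible. By convexity and Lemma~\ref{lem:H}, it suffices to show that $\tilde p=\Phi_{\tilde Q_x}(p)$ satisfies $\cD(p)-\cD(\tilde p)\ge k_x/L^2$.

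Average over the partner $\si'$. Then $\si_x$ changes from minus to plus with probability $w_xe^{2\ell_x}/L$, and from plus to minus with probability $v_x/L$. The ratio of these two probabilities is $m_x/(1-m_x)$. Their sum $\zeta=\zeta(\si_{-x})$ lies in $[L^{-2},1]$. So $\tilde p$ gives $\si_{-x}$ the same law as $p$ does, and
\[
\tilde p(\si_x=+\mid\si_{-x})=(1-\zeta)a_x+\zeta m_x.
\]
The chain rule and convexity give $\KL(p\|\mu_g)-\KL(\tilde p\|\mu_g)\ge k_x/L^2$. Since $p$ and $\tilde p$ have the same marginals, \eqref{eq:pyth} shows that the left side equals $\cD(p)-\cD(\tilde p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ent}(a,d)}
The function $(a,b)\mapsto(a-b)^2/(a+w_x)$ is convex, so $H_x(R)\le H_x(V\setminus\{x\})$ for all $R$. When $R=V\setminus\{x\}$, identity~\eqref{eq:am} reads $a_x-m_x=(1-m_x)(a_x-b_x)$. We also have the elementary bounds
\[
\kl(a\|m)\ge\frac{(a-m)^2}{2\max\{a,m\}},\qquad\kl(a\|m)\ge a\log_+\frac a{em}.
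\]
With~\eqref{eq:bounds}, these give $\cH(p)\le C\sum_xk_x$ and $\cE_{6L^2}(p)\le\sum_xk_x$, where $C$ depends only on~$K$. Proposition~\ref{prop:static}, Lemma~\ref{lem:hb} and convexity now yield
\[
\cD(p)-\cD(Sp)\ge\frac1{2L^4n}\sum_xk_x\ge\frac{e^{-C'\eta}}n\,\cD(p),
\]
with $C'$ depending only on $K$. This proves~(a). Since $\eta\le n$, it also proves~(d) for $S$.

For $T$, note that $Q$ moves between any two pairs in the same class with probability at least $\kappa_n=2^{-n}e^{-2Kn}$. Hence $Q=\kappa_n\,\frac1n\sum_xQ_x+(1-\kappa_n)\hat Q$ with $\hat Q$ admissible. It follows that $\cD(p)-\cD(Tp)\ge\kappa_n(\cD(p)-\cD(Sp))$. \qed

\subsection{Proof of Theorem~\ref{th:spec}}
Here we write $\eta=(1-\delta)^{-1}$, which is an upper bound for $\eta(J)$. Since $J$ has trace zero, $\|J\|_{\rm op}\le1$.

We use approximate tensorization of entropy, in the form given in~\cite[Theorem 4.1]{Lee}, which builds on~\cite{EKZ,AJKPV}. Applied to $J-\lambda_{\min}(J)\mathrm{Id}$, it states that for every field $g$,
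\begin{equation}\label{eq:AT}
\KL(p\|\mu_g)\le\eta\sum_xk_x,\qquad k_x=\E_p\kl(a_x\|m_x),\qquad\frac{m_x}{1-m_x}=e^{2g_x+2\ell_x}.
\end{equation}
We will choose each $g_x$ separately, in place of~\eqref{eq:g}. Let $\tilde\ell_x=\ell_x-\E_p\ell_x$, $V_x=\E_p\tilde\ell_x^2$ and $r=48\eta^2$. Let $W=\{x:V_x>r^2\}$.

\emph{Sites in $W$.}
Take $g_x=-\E_p\ell_x$. Then $k_x\le\log2+2\E_p|\tilde\ell_x|\le3V_x/r$.

Let $\mu=\mu_p$. Every tilt of $\mu$ has covariance at most $\eta\,\mathrm{Id}$, so $\E_\mu e^{u\cdot(\si-\E_\mu\si)}\le e^{\eta|u|^2/2}$ for all~$u$. Also $\tilde\ell=J(\si-\E_\mu\si)$, because $p$ and $\mu$ have the same mean. If $\zeta$ is a standard Gaussian vector in $\mathbb R^W$, then
\[
\E_\mu\exp\Big\{\frac1{4\eta}\sum_{x\in W}\tilde\ell_x^2\Big\}
=\E_\zeta\E_\mu\exp\Big\{\frac{\zeta\cdot\tilde\ell_W}{\sqrt{2\eta}}\Big\}
\le\E_\zeta e^{|\zeta|^2/4}=2^{|W|/2}.
\]
The entropy inequality gives $\sum_WV_x\le4\eta\cD(p)+2\eta|W|$. Since $|W|\le r^{-2}\sum_WV_x$, we get $\sum_WV_x\le8\eta\cD(p)$. Therefore
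\begin{equation}\label{eq:bad}
\eta\sum_{x\in W}k_x\le\tfrac12\cD(p).
\end{equation}

\emph{Sites outside $W$.}
Let $r'=r\sqrt{2/w}$ and $G=\{|\tilde\ell_x|\le r'\}$. By Chebyshev's inequality, $p(G^c)\le w/2$. Hence
\[
w_G:=p(G,\si_x=+)\qquad\text{and}\qquad v_G:=\E_p\big[e^{2\tilde\ell_x}\ind_{G,\,\si_x=-}\big]
\]
are both at least $e^{-2r'}w/2$. Choose $g_x$ so that $m_x$ has odds $(w_G/v_G)e^{2\tilde\ell_x}$.

The function $d(u,v)=u\log(u/v)-u+v$ is nonnegative, convex and homogeneous of degree one. It satisfies
\begin{equation}\label{eq:d}
\min_{t>0}\big[d(u,tv)+d(u',tv')\big]=(u+u')\,\kl\Big(\frac u{u+u'}\,\Big\|\,\frac v{v+v'}\Big).
\end{equation}
Let $\Delta_x=\KL(p\otimes p\,\|\,(p\otimes p)Q_x)$, and use primes for functions of the second configuration. By~\eqref{eq:swap} and~\eqref{eq:d},
\[
\Delta_x=\E_{p\otimes p}\min_{t>0}\Big[d\big(a_x(1-a_x'),te^{2\tilde\ell_x}\big)+d\big(a_x'(1-a_x),te^{2\tilde\ell_x'}\big)\Big].
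\]
Restrict to $\si'\in G$. Multiply the first term by $e^{2\tilde\ell'_x-2r'}\le1$ and the second by $e^{-2r'}$, and replace $te^{2\tilde\ell'_x}$ by $t$. Then average over $\si'$, using convexity and homogeneity. This gives
\begin{align*}
\Delta_x&\ge e^{-2r'}\,\E_p\min_{t>0}\Big[d\big(a_xv_G,te^{2\tilde\ell_x}\big)+d\big((1-a_x)w_G,t\big)\Big]\\
&\ge e^{-2r'}\min\{v_G,w_G\}\,k_x\ \ge\ \tfrac12we^{-4r'}k_x,
\end{align*}
where the second line uses homogeneity and~\eqref{eq:d} again.

Combining this with \eqref{eq:pyth}, \eqref{eq:AT} and \eqref{eq:bad}, we find $\cD(p)\le4\eta w^{-1}e^{4r'}\sum_x\Delta_x$. By Lemma~\ref{lem:H} and convexity, $\cD(p)-\cD(Sp)\ge\frac1{2n}\sum_x\Delta_x$. The theorem follows. \qed

\section{Slow convergence at low temperature}\label{sec:slow}

We prove Theorem~\ref{th:slow}. Let $P$ be either $Q$ or $\frac1n\sum_xQ_x$. Let $\mu=\mu_0$, and write $\|\cdot\|$ for the $L^2$ norm with respect to $\mu$ or $\mu\otimes\mu$. The kernel $P$ is a self-adjoint contraction that fixes every function of $\si+\si'$.

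For $f$ of mean zero, write $(f\oplus f)(\si,\si')=f(\si)+f(\si')$. If $p$ has density $1+f$ with respect to $\mu$, then $\Phi_P(p)$ has density $1+\cL f+\mathcal Bf$, where
\[
\cL f=\E_{\si'\sim\mu}\,P(f\oplus f),\qquad\mathcal Bf=\E_{\si'\sim\mu}\,P(f\otimes f).
\]
Clearly $\|\mathcal Bf\|\le\|f\|^2$. The function $P(f\oplus f)$ is symmetric with mean zero, so its projections on the two variables are orthogonal and have equal norms. Hence $\|\cL f\|\le\|f\|$.

Let $Y=\sum_x\si_x$, and let $m_*>0$ solve $m_*=\tanh(\beta m_*)$. We use two standard consequences of Stirling's formula. With constants depending only on $\beta$,
\[
\mu\big(\big||Y|/n-m_*\big|>m_*/4\big)\le Ce^{-cn},\qquad\max_k\mu(Y=k)\le Cn^{-1/2}.
\]
Define
\[
f_*=\mathrm{sgn}(Y)-bY,\qquad b=\E_\mu|Y|/\E_\mu Y^2\asymp1/n.
\]
By symmetry, $f_*$ has mean zero and is orthogonal to every $\si_x$. It is bounded by a constant, and $\|f_*\|\le1$. The bound on $\mu(Y=k)$ gives $u:=\E_\mu|f_*|\ge cn^{-1/2}$.

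Outside an event of exponentially small probability, $(Y+Y')/n$ is within $m_*/2$ of $m_*(\mathrm{sgn}\,Y+\mathrm{sgn}\,Y')$, and so determines $\mathrm{sgn}\,Y+\mathrm{sgn}\,Y'$. Thus $f_*\oplus f_*$ is exponentially close in norm to a function of $\si+\si'$. It follows that
\[
\|\cL f_*-f_*\|\le\|P(f_*\oplus f_*)-f_*\oplus f_*\|\le Ce^{-c_1n}.
\]

Given $1\le t\le e^{c_1n/2}$, let $\e=c_2u/t$. Here $c_2\le1/16$ is a constant small enough that $p=(1+\e f_*)\mu$ is a probability measure. This $p$ has uniform marginals, so $\mu_p=\mu$. Let $1+f_j$ be the density after $j$ steps, and let $e_j=\|f_j-\e f_*\|$. Then $e_0=0$ and
\[
e_{j+1}\le e_j+C\e e^{-c_1n}+(\e+e_j)^2.
\]
For $n$ large, the increment is at most $\e u/(2t)$ as long as $e_j\le\e$. By induction, $e_t\le\e u/2$. The variation distance at time $t$ is therefore
\[
\tfrac12\E_\mu|f_t|\ge\tfrac12(\e u-e_t)\ge\frac{\e u}4\ge\frac c{nt}.
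\]
This proves the theorem. \qed

\section{Concluding remarks and open questions}\label{sec:open}

\begin{enumerate}
\item Suppose that $K>1$ and that $K$ and $\eta$ are bounded. Theorem~\ref{th:ent} shows that the block dynamics converges in $O(\log n)$ steps if the marginals are bounded away from $0$ and~$1$. For arbitrary marginals it gives only $O(\log^2n)$ steps. We expect $O(\log n)$ to hold in general. The restriction $K\le1$ in Theorem~\ref{th:block} comes from Lemma~\ref{lem:frac}, which is false if $|\xi|$ is allowed to be large.

\item Theorem~\ref{th:spec} removes the dependence on $K$ only for the Glauber dynamics, and at the price of a dependence on the marginals. Does the spectral condition alone imply the bounds of Theorem~\ref{th:main}?

\item We have not treated the boundary case $K=1$ without a bound on $\eta$. This includes the critical Curie--Weiss model.

\item Theorem~\ref{th:slow} rules out fast exponential decay by means of initial distributions close to equilibrium. It would be interesting to show that, for $\beta>1$, some trajectories stay at constant variation distance for an exponentially long time.
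\end{enumerate}

\end{document}
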